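# The ordinals of labelled Kruskal's theorem, without cut elimination or ordinal notations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buriola and Weiermann showed that, over $\mathsf{RCA}_0$, labelled Kruskal's theorem has proof-theoretic ordinal $\vartheta(\Omega^{\omega+1})$, and that its version for bounded branching has ordinal $\vartheta(\Omega^\omega+\omega)$. We give a short proof of both equalities. We estimate the ranks of trees of bad sequences in ordinary set theory, allowing the relation on labels to be non-transitive. A direct model construction then turns this estimate into an upper bound on provable well-orders.

## 1. Introduction

For $n\le\omega$, let $T_n(Q)$ be the set of finite ordered trees with labels in $Q$ and at most $n$ children at each vertex, under tree embedding. Let $\mathrm{KT}_\ell(n)$ say that $T_n(Q)$ is a well quasi-order (wqo) whenever $Q$ is. The ordinal $|\mathsf T|$ of a theory $\mathsf T$ is the supremum of the types of the recursive orders that $\mathsf T$ proves to be well-ordered. Over $\mathsf{RCA}_0$, it makes no difference whether well-foundedness is expressed by transfinite induction for sets or by the absence of descending sequences.

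**Theorem** (Buriola–Weiermann [5, Theorem 3.2]).
$$|\mathsf{RCA}_0+\mathrm{KT}_\ell(\omega)|=\vartheta(\Omega^{\omega+1}),\qquad |\mathsf{RCA}_0+\forall n\,\mathrm{KT}_\ell(n)|=\vartheta(\Omega^\omega+\omega).$$

**Previous work.** Rathjen and Weiermann [9] treated unlabelled trees, building on Schmidt's computation of maximal order types [10]. The proof in [5] has three layers.

1. It sets up ordinal notation systems relative to an arbitrary well-order.
2. It shows that each version of Kruskal's theorem is equivalent to a well-ordering principle. This uses the reifications of [9], carried out inside $\mathsf{ACA}_0$.
3. It extends Arai's analysis of well-ordering principles [1]. That analysis uses three proof calculi, cut elimination, elimination of a well-ordering rule, and a boundedness theorem.

Buriola, Cozzi, Dammrau and Freund [4] have since studied the ordinals of well-ordering principles over $\mathsf{RCA}_0$, which is the subject of the third layer. Their Section 3 uses a sharpened form of the ordinal analysis in [6]. Pakhomov and Walsh [8] analyse related principles through $\omega$-proofs and iterated reflection.

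**What is new.** We give a proof that needs none of the three layers. Its main step is Proposition 6: a *true* bound on ranks of bad sequences, valid for arbitrary binary relations on the labels, already bounds the proof-theoretic ordinal. No fact about $\vartheta$ then has to be formalized in arithmetic, and the rank estimates reduce to two short inductions (Propositions 3 and 4).

We quote no ordinal analysis of any theory and no computation of a maximal order type. Beyond basic logic and ordinal arithmetic, we use two textbook facts, both only for the lower bound.

* **(F1)** Over $\mathsf{RCA}_0$, Higman's lemma (finite words over a wqo form a wqo) implies $\mathsf{ACA}_0$. This is due to Girard and Simpson; see [11, Theorem X.3.22].
* **(F2)** $\mathsf{ACA}_0$ proves that the Kleene–Brouwer order of a tree with no infinite path is a well-order [11, Lemma V.1.3].

Like [5], we work in a set-theoretic metatheory. We neither use nor reprove the equivalences with well-ordering principles.

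**Sources of ideas.** Lemma 1 and Section 3 streamline the methods of de Jongh–Parikh [7], Schmidt [10] and Rathjen–Weiermann [9]. Veldman [12] proved Kruskal's theorem without transitivity, and Blass and Gurevich [3] studied ranks for non-transitive relations. Lemma 2 is essentially the calculation in [5, Proposition 2.2], which we reprove. Building a model by repeatedly shrinking a large set goes back to Kirby and Paris, and Avigad and Sommer [2] used it for ordinal analysis. We keep the first-order part fixed and add generic functions, as in Harrington's conservation proof [11, §IX.2].

## 2. Preliminaries

### Spaces and heights

A *space* is a countable set with a binary relation $\le$, about which nothing is assumed. A sequence $(a_i)$ is *bad* if $a_i\not\le a_j$ whenever $i<j$. The *height* $h(A)$ is the rank of the tree of finite bad sequences in $A$, or $\infty$ if that tree is ill-founded. Subsets inherit the relation. Writing $A/a=\{b\in A: a\not\le b\}$, we have
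$$h(A)=\sup_{a\in A}\,\bigl(h(A/a)+1\bigr).\tag{1}$$
An ordinal $\alpha$ has height $\alpha$. A map $e:A\to B$ is *reflecting* if $e(a)\le e(a')$ implies $a\le a'$. Such a map preserves bad sequences, so it gives $h(A)\le h(B)$.

Products carry the componentwise relation. In a disjoint union, elements of different summands are unrelated. In the space $A^*$ of words, $a_1\dots a_m\le b_1\dots b_k$ means that there are $j_1<\dots<j_m$ with $a_l\le b_{j_l}$ for all $l$.

**Lemma 1.** Let $\xi$ be an $\varepsilon$-number. A finite union of subspaces of height $<\xi$ has height $<\xi$. So does a finite product of spaces of height $<\xi$.

*Proof.* Let $\gamma=h(A)\oplus h(B)$, the natural sum. We show by induction on $\gamma$ that
$$h(A\cup B)\le\gamma,\qquad h(A\times B)\le\omega^\gamma .$$
The first bound follows from (1), since $(A\cup B)/a\subseteq (A/a)\cup B$ for $a\in A$, and symmetrically for $a\in B$. For the second,
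$$(A\times B)/(a,b)=\bigl((A/a)\times B\bigr)\cup\bigl(A\times (B/b)\bigr)$$
has height at most $\omega^{\gamma_1}\oplus\omega^{\gamma_2}<\omega^\gamma$, for some $\gamma_1,\gamma_2<\gamma$. ∎

### Trees

Write $a[s_1,\dots,s_m]$, with $m\ge0$, for the tree with root label $a$ and immediate subtrees $s_1,\dots,s_m$. For any space $A$, we make $T_n(A)$ a space as follows. Given $s=a[s_1,\dots,s_m]$ and $t=b[t_1,\dots,t_k]$, put $s\preceq t$ if

* **(E1)** $s\preceq t_j$ for some $j$, or
* **(E2)** $a\le b$ and $s_1\dots s_m\le t_1\dots t_k$ as words, with letters compared by $\preceq$.

One can also read [5, Definition 1.5] as matching leaves only with leaves. This gives equivalent principles over $\mathsf{RCA}_0$. Indeed, that stricter relation is contained in $\preceq$, and marking the leaves is a reflecting map from the stricter relation into $T_n(Q\sqcup Q)$.

### The function $\vartheta$

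Let $\Omega=\omega_1$. For $\gamma<\Omega^{\omega+2}$, let $\gamma^\circ$ be the largest coefficient in the base-$\Omega$ expansion of $\gamma$, with $0^\circ=0$. By recursion on $\gamma$, call a countable $\varepsilon$-number $\xi$ *$\gamma$-closed* if
$$\beta<\gamma\ \text{ and }\ \beta^\circ<\xi\quad\Longrightarrow\quad\vartheta\beta<\xi,$$
and let $\vartheta\gamma$ be the least $\gamma$-closed $\varepsilon$-number above $\gamma^\circ$. It exists because only countably many $\beta$ have $\beta^\circ$ below a given countable ordinal.

This is the standard description of $\vartheta$ recalled in [5, §1.2.2]. It is stated there with the largest countable $\varepsilon$-number $\gamma^*$ in the Cantor normal form of $\gamma$. For an $\varepsilon$-number $\xi$, the conditions $\gamma^*<\xi$ and $\gamma^\circ<\xi$ are equivalent.

We need three properties.

* **(ϑ1)** $\gamma^\circ<\vartheta\gamma$. If $\beta<\gamma$ and $\beta^\circ<\vartheta\gamma$, then $\vartheta\beta<\vartheta\gamma$.
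* **(ϑ2)** If $\beta\le\gamma$ and $\beta^\circ\le\gamma^\circ$, then $\vartheta\beta\le\vartheta\gamma$.
* **(ϑ3)** Every $\varepsilon$-number $\xi$ with $\gamma^\circ<\xi<\vartheta\gamma$ equals $\vartheta\beta$ for some $\beta<\gamma$.

The first two are immediate. For the third, $\xi$ is not $\gamma$-closed, so there is a least $\beta<\gamma$ with $\beta^\circ<\xi\le\vartheta\beta$. By minimality, $\xi$ is $\beta$-closed, so $\vartheta\beta\le\xi$.

### The two cases together

Let $I$ be either $\{\omega\}$ or $\mathbb N$. Let $\mathsf K$ be $\mathsf{RCA}_0$ plus the single sentence "$\mathrm{KT}_\ell(n)$ holds for all $n\in I$". Put
$$G(\alpha)=\sup_{n\in I}\vartheta(\Omega^n\alpha),\qquad \lambda_0=G(\omega),\qquad\lambda_{k+1}=G(\lambda_k),\qquad\lambda=\sup_k\lambda_k .$$
The $\lambda_k$ form a strictly increasing sequence of countable $\varepsilon$-numbers. By the next lemma, the Theorem says that $|\mathsf K|=\lambda$.

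**Lemma 2.** If $I=\{\omega\}$, then $\lambda=\vartheta(\Omega^{\omega+1})$. If $I=\mathbb N$, then $\lambda=\vartheta(\Omega^\omega+\omega)$.

*Proof.* Let $I=\{\omega\}$. By (ϑ1) and induction, every $\lambda_k$ is below $\vartheta(\Omega^{\omega+1})$. If $\beta<\Omega^{\omega+1}$ and $\beta^\circ<\lambda_k$, then $\beta<\Omega^\omega\lambda_k$, so $\vartheta\beta<\lambda_{k+1}$. Thus $\lambda$ is $\Omega^{\omega+1}$-closed, and equality follows.

Let $I=\mathbb N$. For $\alpha\ge1$, we claim that $G(\alpha)$ is the least $\Omega^\omega$-closed $\varepsilon$-number above $\alpha$. Any such number exceeds every $\vartheta(\Omega^n\alpha)$. Conversely, suppose $\beta<\Omega^\omega$ and $\beta^\circ<G(\alpha)$. For large $n$ we have $\beta<\Omega^n\alpha$ and $\beta^\circ<\vartheta(\Omega^n\alpha)$, so $\vartheta\beta<G(\alpha)$. This proves the claim.

For $j\le\omega$, the definition says that $\vartheta(\Omega^\omega+j)$ is the least $\Omega^\omega$-closed $\varepsilon$-number above all $\vartheta(\Omega^\omega+i)$ with $i<j$. Hence $\lambda_k=\vartheta(\Omega^\omega+k)$. Their supremum is again $\Omega^\omega$-closed, so it equals $\vartheta(\Omega^\omega+\omega)$. ∎

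## 3. The height of a space of trees

**Proposition 3.** If $n\le\omega$ and $h(A)<\alpha<\Omega$, then $h(T_n(A))<\vartheta(\Omega^n\alpha)$.

*Proof.* A *signature* is a family $\Sigma=(A_i)_{i\le\omega}$ of spaces of countable height, all but finitely many of them empty. Let $T(\Sigma)\subseteq T_\omega(\bigsqcup_i A_i)$ consist of the trees in which each vertex labelled from $A_i$, for finite $i$, has exactly $i$ children. Labels from $A_\omega$ are unrestricted. Put
$$\|\Sigma\|=\Omega^\omega h(A_\omega)+\dots+\Omega\, h(A_1)+h(A_0).$$
We shall prove
$$h(T(\Sigma))\le\vartheta\|\Sigma\|.\tag{2}$$

This suffices. For $n=\omega$, take $A_\omega=A$. For finite $n$, take $A_0=\dots=A_n=A$, and tag each label with the number of children of its vertex. Leave the other components empty. In both cases $T_n(A)$ has a reflecting map into $T(\Sigma)$, and $\vartheta\|\Sigma\|<\vartheta(\Omega^n\alpha)$ by (ϑ1).

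We prove (2) by induction on $\|\Sigma\|$. Call a space *low* if its height is below $\vartheta\|\Sigma\|$. Each $A_i$ is low, and Lemma 1 applies to low spaces. The induction hypothesis and (ϑ1) give:

> (†) If $\|\Sigma'\|<\|\Sigma\|$ and all components of $\Sigma'$ are low, then $T(\Sigma')$ is low.

Write $T=T(\Sigma)$. By (1), it is enough to show that $T/t$ is low for every $t\in T$. We use a side induction on $t$. Let $t=a[t_1,\dots,t_m]$ with $a\in A_i$, so that $m\le i$. The spaces $B_l=T/t_l$ are low by the side induction.

*Words.* Let $W_l\subseteq B_l^*$ consist of the words of length at most $i$. Then $W_l$ is low. For finite $i$, it is a finite union of finite powers of $B_l$. For $i=\omega$, write words as paths ending in a fixed leaf. This is a reflecting map into the trees of a signature of weight $\Omega\, h(B_l)+1<\Omega^\omega\le\|\Sigma\|$, so (†) applies.

*A smaller signature.* Form $\Sigma'$ from $\Sigma$ by two changes. Replace $A_i$ with $A_i/a$. For each $1\le j\le m$, add to component $j-1$ a new disjoint summand
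$$C_j=A_i\times W_1\times\dots\times W_j .$$
All components of $\Sigma'$ are low. The coefficient of $\Omega^i$ has dropped, and the higher coefficients are unchanged. So $T(\Sigma')$ is low by (†). It remains to find a reflecting map $e:T/t\to T(\Sigma')$.

*The map.* By (E1), $T/t$ is closed under subtrees, so we can define $e$ recursively. Let $s=b[s_1,\dots,s_k]\in T/t$. If $a\not\le b$, put
$$e(s)=b[e(s_1),\dots,e(s_k)].$$
If $a\le b$, then $b\in A_i$, and $t_1\dots t_m\not\le s_1\dots s_k$ by (E2). Match $t_1,t_2,\dots$ greedily from the left to letters $u_1,u_2,\dots$ of the word $s_1\dots s_k$, with $t_l\preceq u_l$. The matching fails at some $t_j$, which yields a factorization
$$s_1\dots s_k=w_1u_1w_2\dots u_{j-1}w_j\qquad\text{with } w_l\in W_l.$$
Using a label from $C_j$, put
$$e(s)=(b,w_1,\dots,w_j)[e(u_1),\dots,e(u_{j-1})].$$

*The map is reflecting.* Suppose $e(s)\preceq e(s')$. We show $s\preceq s'$ by induction on $s'$.

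If (E1) applies, then $e(s)\preceq e(u')$ for an immediate subtree $u'$ of $s'$. So $s\preceq u'$, and hence $s\preceq s'$.

If (E2) applies, the two root labels lie in the same summand. If both are old labels, the induction hypothesis and (E2) give $s\preceq s'$. If both lie in $C_j$, then $b\le b'$ and $w_l\le w'_l$ for all $l$. Both roots have $j-1$ children, so $e(u_l)\preceq e(u'_l)$ and hence $u_l\preceq u'_l$ for all $l$. Concatenating gives $w_1u_1\dots w_j\le w'_1u'_1\dots w'_j$, so $s\preceq s'$. ∎

**Proposition 4.** If $2\le n\le\omega$ and $\omega\le\alpha<\Omega$, then $h(T_n(\alpha+1))\ge\vartheta(\Omega^n\alpha)$.

*Proof.* We read each label $a\le\alpha$ as an operation $F_a$ on words of at most $n$ countable ordinals. On the empty word, $F_a$ has value $a$. For $x=x_0\dots x_m$ with $m<n$, put
$$F_0(x)=x_0+\dots+x_m,\qquad F_1(x)=\omega^{F_0(x)},$$
$$F_{2+c}(x)=\vartheta(\Omega^nc+\Omega^mx_m+\dots+\Omega^0x_0).$$
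By (ϑ1) and (ϑ2), $F_a(x)$ is at least $a$, is at least every letter of $x$, and is weakly increasing in $a$. It is also weakly increasing in the word $x$. Indeed, if $x_l\le y_{j_l}$ with $j_0<\dots<j_m$, then $\Omega^lx_l\le\Omega^{j_l}y_{j_l}$, so (ϑ2) applies.

Evaluate trees by $v(a[t_1,\dots,t_k])=F_a(v(t_1)\dots v(t_k))$. By induction, these properties show that $s\preceq t$ implies $v(s)\le v(t)$.

Every $\xi<\vartheta(\Omega^n\alpha)$ is a value of $v$, by induction on $\xi$:

* If $\xi\le\alpha$, use a leaf.
* If $\xi>\alpha$ is not an $\varepsilon$-number, it is a sum of two smaller ordinals or equals $\omega^\eta$ with $\eta<\xi$. Use $F_0$ or $F_1$.
* If $\xi>\alpha$ is an $\varepsilon$-number, (ϑ3) gives $\xi=\vartheta(\Omega^nc+\Omega^mx_m+\dots+x_0)$ with $c<\alpha$ and $m<n$. All $x_l$ are below $\xi$ by (ϑ1). Use $F_{2+c}$.

Choosing one tree for each value gives a reflecting map from $\vartheta(\Omega^n\alpha)$ into $T_n(\alpha+1)$. ∎

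## 4. The lower bound

**Proposition 5.** $|\mathsf K|\ge\lambda$.

*Proof.* Viewing nonempty words as paths, $\mathsf K$ proves Higman's lemma. So it contains $\mathsf{ACA}_0$ by (F1).

Suppose $X$ is a recursive order of type greater than $\alpha\ge\omega$, and $\mathsf K$ proves that $X$ is well-ordered. Let $Y_n$ be the Kleene–Brouwer order on the tree of finite bad sequences in $T_n(X)$. The ordered sum
$$Y=\Bigl(\sum_{n\in I}Y_n\Bigr)+1$$
is recursive. By its Kruskal axiom and (F2), $\mathsf K$ proves that all $Y_n$ with $n\in I$ are well-ordered, and hence that $Y$ is.

The Kleene–Brouwer order of a well-founded tree has type at least the rank of the tree. So $Y$ has type greater than $G(\alpha)$, by Proposition 4 and (ϑ2). Starting from an order of type $\omega+1$ and iterating, we exceed every $\lambda_k$. ∎

## 5. The upper bound

**Proposition 6.** Let $\lambda_0<\lambda_1<\cdots$ be any countable $\varepsilon$-numbers such that, for all spaces $A$, all $k$ and all $n\in I$,
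$$h(A)<\lambda_k\quad\Longrightarrow\quad h(T_n(A))<\lambda_{k+1}.\tag{3}$$
If $X$ is a recursive well-order of type at least $\sup_k\lambda_k$, then $\mathsf K$ has a model in which $X$ has an infinite descending sequence.

We add a descending sequence in $X$ to a nonstandard model, using finite approximations. Whenever a bad sequence of trees appears, we also add a bad sequence of labels. Hypothesis (3) ensures that there is always room to do so.

*Proof.* The hereditarily countable sets form a structure $(HC,\in)$ in which heights are definable and (1), Lemma 1 and (3) hold. By compactness, take a countable $M$ elementarily equivalent to $(HC,\in,\langle\lambda_k\rangle_k)$ whose natural numbers $N$ are nonstandard.

*Internal* means belonging to $M$. From now on, $I$, $X$, heights, finite sequences and finite trees are interpreted in $M$. Finite objects over $N$ are identified with their codes in $N$.

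### Step 1. Large spaces

An internal space is *small* if its height is below $\lambda_k$ for some standard $k$. Otherwise it is *large*.

* **(L1)** If a large space is the union of an internally finite family of subspaces, then one of them is large.
* **(L2)** If $A$ and $B$ are small and $n\in I$, then $T_n(A)\times B$ is small.
* **(L3)** If $A$ is large, then some $A/a$ is large.

For (L1), take a member of greatest height and use Lemma 1. Property (L2) follows from (3) and Lemma 1. For (L3), we have $h(A)>\lambda_k$ for all standard $k$. By overspill, $h(A)>\lambda_c$ for some nonstandard $c$. By (1), some $A/a$ has height at least $\lambda_c$.

### Step 2. Conditions

For standard $d\ge1$, a *position* of width $d$ is a $d$-tuple $p$ of finite sequences over $N$. Let $|p|$ be the least length of its entries. Write $p\sqsubset q$ if every entry of $q$ properly extends the corresponding entry of $p$. We regard a set of positions of one width as a space by letting $p\not\le q$ mean $p\sqsubset q$. Its bad sequences are thus the $\sqsubset$-chains.

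A *condition* is a large internal set of positions of one width. A condition $P'$ *refines* a condition $P$ of width $d$ if the first $d$ entries of each member of $P'$ form a member of $P$. By repeating an entry, we can refine a condition to any greater width. We also have:

* **(L4)** Let $A$ be large. Suppose an internal map sends the nonempty finite bad sequences of $A$ to positions of one width, and sends proper extensions to $\sqsubset$-extensions. Then its range is a condition.

Indeed, the initial segments of a bad sequence are sent to a chain, and longer bad sequences give longer chains extending it. So the range has height at least $h(A)$.

A *name* is an internal map $U$ from the positions of some width to subsets of $N$, such that $p\sqsubset q$ implies $U(p)\subseteq U(q)$. Maps on positions are applied to wider positions by ignoring the extra entries.

**Claim.** Each of the following tasks can be met by a refinement $P'$ of any given condition $P$.

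**(a)** Given $k\in N$: there is $p\in P$ with $|p|\ge k$ and $p\sqsubset q$ for all $q\in P'$.

**(b)** Given a name $U$ and $k\in N$: the set $U(q)\cap[0,k]$ is the same for all $q\in P'$.

**(c)** Given a name $R$, an $n\in I$, and an internal map $\tau$ from the positions of some width to $T_n(N)$: one of the following holds. Here $\preceq_q$ is tree embedding for the label relation "$(a,b)\notin R(q)$".

* **(c1)** There is $p$ such that $p\sqsubset q$ and $\tau(p)\preceq_q\tau(q)$ for all $q\in P'$.
* **(c2)** For every $q\in P'$, its last entry $\langle a_0,\dots,a_m\rangle$ satisfies $(a_i,a_j)\in R(q)$ whenever $i<j\le m$.

*Proof of the Claim.* (a) The positions with $|p|<k$ form a space of height at most $k$, which is small. By (L1), the rest of $P$ is large. Apply (L3) to it.

In (b) and (c), we may assume that $P$ is at least as wide as the given maps.

(b) Partition $P$ according to the value of $U(q)\cap[0,k]$, and apply (L1).

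(c) Define a space $A$ on the set $P\times N$, and a space $B$ on the set $P$, by
$$(p,a)\not\le_A(q,b)\iff p\sqsubset q\ \text{ and }\ (a,b)\in R(q),$$
$$p\not\le_B q\iff p\sqsubset q\ \text{ and }\ \tau(p)\preceq_q\tau(q).$$
These relations need not be transitive, which is why we allowed arbitrary spaces.

Obtain $\hat\tau(p)\in T_n(A)$ from $\tau(p)$ by replacing each label $a$ with $(p,a)$. Whenever $p\sqsubset q$, we have
$$\hat\tau(p)\preceq\hat\tau(q)\iff\tau(p)\preceq_q\tau(q)\iff p\not\le_Bq .$$
So $p\mapsto(\hat\tau(p),p)$ is a reflecting map from $P$ to $T_n(A)\times B$. By (L2), $A$ or $B$ is large.

If $B$ is large, take a large $B/p$ by (L3). Its bad sequences are $\sqsubset$-chains, so it is also large as a subspace of $P$. It satisfies (c1).

If $A$ is large, send each bad sequence $(p_0,a_0),\dots,(p_m,a_m)$ of $A$ to the position $p_m$ with the extra entry $\langle a_0,\dots,a_m\rangle$. By (L4), the range is a condition, and it refines $P$. It satisfies (c2), because $(a_i,a_j)\in R(p_j)\subseteq R(p_m)$ for $i<j$. This proves the Claim.

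### Step 3. The generic functions

Let $P^0$ be the set of nonempty finite descending sequences in $X$. It is a condition of width 1 by (L4). As $M$ is countable, there are only countably many tasks. Choose successive refinements $P^0,P^1,P^2,\dots$ that treat every task infinitely often. Their widths are unbounded.

Fix a standard $i\ge1$ and $x\in N$. By (a), the $i$-th entries of all members of all sufficiently late conditions have one and the same value at $x$. Call it $f_i(x)$. This defines functions $f_1,f_2,\ldots:N\to N$.

Call a position *generic* if, for each $i$, its $i$-th entry is an initial segment of $f_i$. If $p\sqsubset q$ for all $q$ in some $P^s$, then $p$ is generic. Truncating the positions supplied by (a) at later stages therefore gives:

> **(G)** Each $P^s$ contains generic positions $p$ with $|p|$ arbitrarily large in $N$.

In particular, $f_1$ is a descending sequence in $X$.

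The *value* of a name $U$ is $\overline U=\bigcup\{U(p):p\text{ generic}\}$. It does not change if we regard $U$ as a name of greater width.

> **(S)** For each name $U$ and each $k\in N$, we have $\overline U\cap[0,k]=U(p)\cap[0,k]$ for all generic $p$ with $|p|$ sufficiently large.

To see this, let $P^s$ meet task (b) for $U$ and $k$. By (G), every sufficiently long generic position of that width lies $\sqsubset$-between two members of $P^s$. Now use the monotonicity of $U$.

### Step 4. A model of $\mathsf{RCA}_0$

Call a relation on $N$ *named* if it is the value of a name. Internal relations are named. So are the graph of each $f_i$ and its complement.

Named relations are closed under conjunction, disjunction, substitution of terms, existential quantification and bounded universal quantification. In each case, pass to a common width and apply the operation at each position. For bounded universal quantification, this gives the right value by (S).

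Let $\mathcal S$ consist of the named subsets of $N$ whose complements are also named. Every $\Sigma^0_1$ formula with parameters in $(N,\mathcal S)$ then defines a named relation. This gives $\Delta^0_1$ comprehension at once. By (S), the part of a named set below any $k$ is internal, which gives $\Sigma^0_1$ induction. So $(N,\mathcal S)\models\mathsf{RCA}_0$, and all $f_i$ belong to this model.

### Step 5. Kruskal's theorem holds in the model

In $(N,\mathcal S)$, let $Q$ be a quasi-order, let $n\in I$, and let $(t_i)_{i\in N}$ be a bad sequence in $T_n(Q)$. We must find an infinite bad sequence in $Q$. Choose names $R$ and $W$ of the same width with
$$\overline R=\{(a,b)\in Q^2:a\not\le_Q b\},\qquad\overline W=\{\langle t_0,\dots,t_i\rangle:i\in N\}.$$

For a position $p$, consider the nonempty $\preceq_p$-bad sequences in $T_n(N)$ whose codes lie in $W(p)\cap[0,|p|]$. Let $\tau(p)$ be the last tree of the longest one, breaking ties by least code. If there is none, let $\tau(p)=t_0$. The map $\tau$ is internal.

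For generic $p$, we have $\tau(p)=t_{i(p)}$ for an index $i(p)$ such that
$$t_j\not\preceq_p t_{i(p)}\quad\text{for all }j<i(p).\tag{4}$$
By (S) for $R$ and $W$, each fixed $\langle t_0,\dots,t_i\rangle$ is among the sequences considered at all sufficiently long generic $p$. So $i(p)$ exceeds any given element of $N$ once $|p|$ is large enough.

Let $P^s$ meet task (c) for $R$, $n$ and $\tau$. Suppose (c1) holds, with witness $p$. Then $p$ is generic, and (G) gives a generic $q\in P^s$ with $i(q)>i(p)$. By (4), $\tau(p)\not\preceq_q\tau(q)$, contradicting (c1).

So (c2) holds. Let $d$ be the width of $P^s$. By (G), we have $(f_d(i),f_d(j))\in\overline R$ for all $i<j$ in $N$. Thus $f_d$ is an infinite bad sequence in $Q$.

Hence $(N,\mathcal S)\models\mathsf K$, and this model contains the descending sequence $f_1$ in $X$. ∎

**Proof of the Theorem.** By Proposition 3, the sequence $(\lambda_k)$ of Section 2 satisfies (3). By Proposition 6, $\mathsf K$ does not prove the well-foundedness of any recursive well-order of type at least $\lambda$. With Proposition 5, this gives $|\mathsf K|=\lambda$. By Lemma 2, $\lambda$ is $\vartheta(\Omega^{\omega+1})$ for $\mathrm{KT}_\ell(\omega)$, and $\vartheta(\Omega^\omega+\omega)$ for $\forall n\,\mathrm{KT}_\ell(n)$. ∎
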